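\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title{Diffeomorphic Bazaikin spaces of positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

There are two classical infinite families of simply connected manifolds
of a fixed dimension with positive sectional curvature: the Eschenburg
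spaces in dimension $7$ and the Bazaikin spaces in dimension $13$. In
this article we decide whether a member of the second family is
determined by its underlying smooth manifold.

The Bazaikin spaces \cite{Ba} are the biquotients
$$B_q=\diag(z^{q_0},\dots,z^{q_5})\backslash \SU(6)/\Sp(3),$$
where $q_0,\dots,q_5$ are odd integers with sum zero which satisfy a
freeness condition. Permuting the $q_i$, or changing all their signs,
does not change the space, and parameters related in this way are called
\emph{equivalent}. We write $\sigma_j(q)$ for the elementary symmetric
functions of $q$. The group $H^6(B_q)$ is cyclic of order
$s=|\sigma_3(q)|/8$.

In dimension $7$ different parameters can give diffeomorphic positively
curved spaces. This was shown by Kreck and Stolz \cite{KS} in the
homogeneous case, and by Chinburg, Escher and Ziller \cite{CEZ} for
general Eschenburg spaces. Dimension $13$ appeared to be different.
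Florit and Ziller \cite{FZ} computed the Pontrjagin classes and the
linking form of $B_q$, and checked that the first two billion positively
curved Bazaikin spaces, ordered by $s$, are pairwise non-homeomorphic.
They conjectured that all positively curved Bazaikin spaces are
homeomorphically, or at least diffeomorphically, distinct; see also
\cite{Zi}. We show that both forms of the conjecture are false.

\begin{main}\label{A}
There are infinitely many pairs of positively curved Bazaikin spaces
$B_q$, $B_{q'}$ with inequivalent parameters which are diffeomorphic. The
two spaces in a pair are not isometric, and the pairs represent
infinitely many homotopy types.
\end{main}

Without any assumption on the curvature, each homeomorphism type contains
only finitely many Bazaikin spaces \cite{FZ}. It was also observed in
\cite{FZ} that in this larger class the known invariants often coincide.
Our method shows that the finiteness is not uniform, even for
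diffeomorphism types.

\begin{main}\label{B}
For every $k$ there are $k$ Bazaikin spaces with $s=1$ and pairwise
inequivalent parameters which are all diffeomorphic.
\end{main}

The closest earlier work is a recent preprint of Fang and Shen \cite{FS}.
For $s$ prime to $5$, and with the normalization $\sigma_3>0$, they
classify the Bazaikin spaces up to homeomorphism by $\sigma_2$,
$\sigma_3$ and the residues of $7\sigma_4$ and $\sigma_5$ modulo $s$. In
the smooth category they bound the number of smooth structures, but do
not obtain a complete set of invariants. Two problems therefore have to
be solved for Theorem \ref{A}. One has to find positively curved spaces
whose invariants coincide, and one has to prove that they are
diffeomorphic. We do not use the results of \cite{FS}.

Following \cite{CEZ}, we look for coincidences of invariants. There one
first matches the polynomial
invariants, and then computes the remaining ones, which lie in $\Q/\Z$,
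from explicit formulas. In dimension $13$ we have no formulas for
the remaining invariants, but a bound on their order turns out to be
enough. We prove that there is a universal integer $M$ such that $B_q$
and $B_{q'}$ are diffeomorphic as soon as $q\equiv q'$ modulo $M$, the
values of $\sigma_2$ and $\sigma_3$ agree, and those of $\sigma_4$ and
$\sigma_5$ agree modulo $Ms$, see Theorem \ref{criterion}. These
conditions are far out of reach of a computer search. We solve them by
means of the rational points on an explicit curve, see Theorem
\ref{arithmetic}.

\section{Bazaikin spaces}\label{spaces}

We refer to \cite[Sections 1 and 2]{FZ} for the facts
\eqref{free}--\eqref{cohomology} below. Let $F=\SU(6)/\Sp(3)$. This is a
$4$-connected $14$-manifold with the cohomology of $S^5\times S^9$, on
which $-I$ acts trivially. If $q=(q_0,\dots,q_5)$ consists of odd
integers with sum zero, then
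$$\rho_q(z)=\pm\diag(z^{q_0/2},\dots,z^{q_5/2})$$
defines an action of $S^1$ on $F$. It is free if and only if
\begin{equation}\label{free}
\gcd(q_i+q_j,\,q_k+q_l)=2\quad\text{for all distinct } i,j,k,l.
\end{equation}
We then call $q$ \emph{admissible}, and $B_q=F/\rho_q(S^1)$.

One also has $F=\SU(5)/\Sp(2)$. Shrinking the biinvariant metric of
$\SU(5)$ in the direction of $\U(4)$ gives a metric on $F$, and hence on
$B_q$. The metric on $B_q$ has positive sectional curvature if
\begin{equation}\label{positive}
q_i+q_j>0\quad\text{for all } 1\le i<j\le 5.
\end{equation}
Up to equivalence, these are the positively curved Bazaikin spaces.

Every $B_q$ is simply connected, and
\begin{equation}\label{cohomology}
H^2(B_q)=H^4(B_q)=\Z,\quad H^6(B_q)=H^8(B_q)=\Z_s,\quad H^{10}(B_q)=0,
\end{equation}
where $8s=|\sigma_3(q)|$.

We will check \eqref{free} one prime at a time. Over any field, let $Z$
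be the set of $6$-tuples whose entries can be arranged in three pairs,
each with sum zero. It is a union of $15$ linear subspaces, and
$\sigma_3$ vanishes on it.

\begin{lemma}\label{local}
A vector $q\in\Z^6$ with sum zero is admissible if and only if
\begin{enumerate}
\item[(a)] up to order, $q\equiv\pm(1,1,1,1,1,-1)$ modulo $4$, and
\item[(b)] for every odd prime $p$, the reduction of $q$ modulo $p$ is
not in $Z$.
\end{enumerate}
Condition \textup{(b)} can fail only at primes which divide
$\sigma_3(q)$.
\end{lemma}

\begin{proof}
Since the sum is zero, (b) says that no odd prime divides one of the
greatest common divisors in \eqref{free}. If the $q_i$ are odd, then the
number of entries congruent to $1$ modulo $4$ is $1$, $3$ or $5$. It is
$3$ exactly when two disjoint pairs have sums divisible by $4$.
\end{proof}

Next we show that the metric determines the parameters. This is needed
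only for the statement about isometries in Theorem \ref{A}.

\begin{proposition}\label{isometric}
If two positively curved Bazaikin spaces $B_q$ and $B_{q'}$ are
isometric, then $q$ and $q'$ are equivalent.
\end{proposition}

\begin{proof}
Let $T\subset \SU(6)$ be the diagonal torus, with Lie algebra
$\ft=\{\theta\in\R^6\mid\sum\theta_i=0\}$. It acts isometrically on
$F=\SU(5)/\Sp(2)$, by
$g\mapsto\diag(t_1,\dots,t_5)\,g\,\diag(t_0,1,1,1,1)$. It induces a
$4$-dimensional torus $T_q$ of isometries of $B_q$, with Lie algebra
$\ft/\R q$.

We first show that $T_q$ is a maximal torus of the isometry group. The
isotropy algebra of $T$ at the base point of $F$ is
$\fs=\{(\alpha,-\alpha,\beta,-\beta,\gamma,-\gamma)\}$. The $T_q$-orbit
of the corresponding point $o\in B_q$ is a circle. Its normal space is a
sum of six planes, on which $\fs$ acts with the weights $\alpha\pm\beta$,
$\alpha\pm\gamma$, $\beta\pm\gamma$. These are the positive roots of a
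root system of type $A_3$. Hence their linear relations are generated by
those of the four triples which span subsystems of type $A_2$.

Suppose that a larger torus contains $T_q$. It preserves the circle,
which is a component of the fixed point set of $\exp\fs$. Its isotropy
algebra at $o$ thus has dimension at least $4$, and acts faithfully on
the sum of the six planes, preserving each of them. So for one of the
four triples the three weights of this algebra are linearly independent.
The kernel of that triple in $\fs$ is spanned by a vector with
$\alpha,\beta,\gamma\in\{\pm1\}$. The circle generated by this vector has
the fixed point component
$\operatorname{S}(\U(3)\times\U(3))/\U(3)\cong\SU(3)$ in $F$, and hence
the component $\SU(3)/S^1$ through $o$ in $B_q$. This is a closed
positively curved $7$-manifold with $\pi_2=\Z$. Since the three weights
are independent, it has an isometric circle action with a fixed point
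set of codimension two. By \cite{GS}, a closed positively curved manifold
of odd dimension with such an action is covered by a sphere. This is a
contradiction.

Since maximal tori are conjugate, there is an isometry $B_q\to B_{q'}$
which carries $T_q$ to $T_{q'}$. It induces an isomorphism of the
equivariant cohomology rings with real coefficients. Now
$H^*_{T_q}(B_q)=H^*_T(F)$, and in degrees at most $6$ this is
$\R[\ft]/(\sigma_3)$. Indeed, the cohomology of $F$ allows at most one
relation in this range, and the third Chern class vanishes on $B\Sp(3)$.
The image of $H^2(BT_q)$ is the annihilator of $q$. We thus obtain a
linear automorphism of $\ft$ which preserves
$\sigma_3=\frac13\sum\theta_i^3$ up to a factor and maps $\R q$ to
$\R q'$.

The Hessian of $\sigma_3$ at $\theta\ne0$ is the form
$2\sum\theta_i\xi_i^2$ on $\ft$. Its rank is $k$ if $\theta$ has $k\le5$
non-zero entries, and at least $4$ otherwise. So the automorphism
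permutes the $15$ lines $\R(e_i-e_j)$, on which the rank is $2$. It then
permutes the hyperplanes $\theta_i=0$, which are the only ones containing
ten of these lines. As $\sum\theta_i=0$ is the only relation between the
$\theta_i$, it is a scalar multiple of a permutation. Since $q$ and $q'$
are primitive, they are equivalent.
\end{proof}

\section{A diffeomorphism criterion}\label{topology}

The groups $\pi_{2j-1}(\SU(6))$ with $2\le j\le 6$ are stable and
infinite cyclic. All other homotopy groups of $\SU(6)$ are finite. Fix a
positive integer $n$ which is divisible by $5!$, by the orders of the
finite groups among $\pi_k(\SU(6))$, $k\le 14$, and by the orders of the
stable stems $\pi_k^s$, $2\le k\le15$. Set
$$M=32\,n^{28}.$$

\begin{theorem}\label{criterion}
Let $q$ and $q'$ be admissible, let $8s=|\sigma_3(q)|$, and assume that
\begin{enumerate}
\item[(a)] $q_i\equiv q_i'\pmod M$ for all $i$,
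\item[(b)] $\sigma_j(q)=\sigma_j(q')$ for $j=2,3$,
\item[(c)] $\sigma_j(q)\equiv\sigma_j(q')\pmod{Ms}$ for $j=4,5$.
\end{enumerate}
Then $B_q$ and $B_{q'}$ are diffeomorphic.
\end{theorem}

By (a) the two circle actions agree on a large cyclic subgroup $\Z_N$, so
that the single manifold $F/\Z_N$ is a circle bundle over both spaces. We
will construct a tangential homotopy equivalence whose lift to $F/\Z_N$
is homotopic to the identity, and show that its normal invariant can be
read off from this lift. The idea of comparing two Bazaikin spaces over
an auxiliary space, on which the defining bundles become isomorphic, also
appears in \cite{FS}, in a different form.

Write $B=B_q$, $B'=B_{q'}$, $\rho=\rho_q$ and $\rho'=\rho_{q'}$. Let $L$
be the line bundle associated to $F\to B$ and let $u=c_1(L)$. The disc
bundle of $L^N$ is
$$X_N=(F\times D^2)/S^1,\qquad z\cdot(x,w)=(\rho(z)x,z^Nw).$$
Its boundary $Y_N$ is identified with $F/\Z_N$ by $x\mapsto(x,1)$. Let
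$U_N\in H^2(X_N,Y_N)$ be the Thom class. A cell decomposition of $B$
makes $(X_N,Y_N)$ a relative CW complex, whose $k$-skeleton $X_N^k$ is
the union of $Y_N$ and the part of $X_N$ over the $(k-2)$-skeleton of
$B$. Thus $X_N^1=Y_N$ and $X_N^{15}=X_N$. The map
$$\mu\colon (X_N,Y_N)\to(X_{nN},Y_{nN}),\qquad (x,w)\mapsto(x,w^n),$$
preserves the skeleta and is the identity on the zero section $B$. Since
$\mu^*U_{nN}=nU_N$, the Thom isomorphism shows that, with any
coefficients,
\begin{equation}\label{kill}
o\in H^*(X_{nN},Y_{nN}),\quad n\,o=0\qquad\Longrightarrow\qquad\mu^*o=0.
\end{equation}

Our first use of \eqref{kill} concerns the unreduced stable cohomotopy
group $\pi^0_s$.

\begin{lemma}\label{injective}
For every Bazaikin space $B$ and $N=n^{14}$, the map
$\pi^0_s(B)\to\pi^0_s(Y_N)$ is injective.
\end{lemma}

\begin{proof}
An element of the kernel is the restriction to the zero section of a map
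$(X_N,Y_N)\to(\Omega^\infty S^\infty,*)$. We claim that for
$1\le k\le15$ the pullback of this map to $X_{n^{15-k}}$ is homotopic,
relative to the boundary, to a map which is constant on the $k$-skeleton.
This is trivial for $k=1$. If it holds for $k-1$, then the obstruction to
passing to the $k$-skeleton is a relative cohomology class of degree $k$
with coefficients in $\pi_k^s$. By \eqref{kill} it vanishes after one
more pullback by $\mu$. For $k=15$ the map is null-homotopic, and its
restriction to the zero section still represents the given element.
\end{proof}

Now put $l_i=(q_i+1)/2$ and $l_i'=(q_i'+1)/2$, and
$$\alpha(z)=\diag(z^{l_0},\dots,z^{l_5}),\qquad
V=L^{l_0}\oplus\dots\oplus L^{l_5}.$$
Define $\alpha'$ and $V'$ in the same way from the $l_i'$. Both $V$ and
$V'$ are bundles over $B$, and we also regard them as bundles over $X_N$.
An \emph{intertwiner} on a subset of $X_N$ is a continuous map $g$ from
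its preimage in $F\times D^2$ to $\SU(6)$ with
\begin{equation}\label{intertwiner}
g(\rho(z)x,z^Nw)=\alpha'(z)\,g(x,w)\,\alpha(z)^{-1}.
\end{equation}
Note that $\det\alpha=\det\alpha'$. Intertwiners are the sections of a
bundle over $X_N$ with fiber $\SU(6)$, and they define isomorphisms
$V\to V'$. If $N$ divides $n^{28}$, then by (a)
$$g_N(x,w)=\diag\bigl(w^{(l_0'-l_0)/N},\dots,w^{(l_5'-l_5)/N}\bigr),
\qquad |w|=1,$$
is an intertwiner on $Y_N$. Whenever both sides are defined,
$g_{nN}\circ\mu=g_N$.

\begin{lemma}\label{chern}
Let $N$ divide $n^{28}$, and let $\delta_N\in K(X_N,Y_N)$ be the
difference of $V'$ and $V$ formed with $g_N$. Then $c_j(\delta_N)=0$ for
$j\le6$.
\end{lemma}

\begin{proof}
Define integers $e_j$ by
$$\prod_i(1+l_i'\lambda)\Big/\prod_i(1+l_i\lambda)
=1+\sum_{j\ge1}e_j\lambda^j.$$
The number $2^j\sigma_j(l)$ is a universal integral linear combination of
the $\sigma_i(q)$ with $i\le j$. By (b) and (c), $\sigma_j(l)$ and
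$\sigma_j(l')$ are therefore equal for $j\le3$, and congruent modulo $Ns$
for $j=4,5$. Hence $e_1=e_2=e_3=0$, and $Ns$ divides $e_4$ and $e_5$.

The bundles $V$, $V'$ and the isomorphism $g_N$ are pulled back from the
corresponding objects over $\C P^7$ by a classifying map of $L$. Over
$\C P^7$ the map from relative to absolute cohomology sends $U_N$ to
$Nu$, and is injective in degrees at most $14$. Therefore
$$c_j(\delta_N)=\frac{e_j}{N}\,u^{j-1}\,U_N\qquad\text{for } j\le 6.$$
Over $B$ these classes vanish, since $su^3=0$ and $u^5=0$ by
\eqref{cohomology}.
\end{proof}

\begin{lemma}\label{extend}
For $N=n^{14}$, the intertwiner $g_N$ extends over $X_N$.
\end{lemma}

\begin{proof}
We show by induction on $k=1,\dots,15$ that $g_N$ extends over $X_N^k$
when $N=n^{29-k}$. There is nothing to prove for $k=1$. Let $k\ge2$, let
$N=n^{29-k}$, and let $g$ be an extension of $g_{nN}$ over
$X_{nN}^{k-1}$. Since base and fiber are simply connected, $g$ has an
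obstruction class
$$o\in H^k\bigl(X_{nN},Y_{nN};\pi_{k-1}(\SU(6))\bigr).$$

We claim that $n\,o=0$. This is clear if the coefficient group is finite.
Otherwise $k=2j$ with $2\le j\le6$. In this case $g$ defines a lift of
$\delta_{nN}$ to $K(X_{nN},X_{nN}^{k-1})$. The restriction of the lift to
a $k$-cell is an element of
$\widetilde K(S^{2j})=\pi_{2j-1}(\SU(6))$, and up to a universal sign it
is the value of the obstruction cocycle on that cell. By Bott's theorem,
$c_j$ takes the value $\pm(j-1)!$ on a generator of
$\widetilde K(S^{2j})$. Hence $(j-1)!\,o=\pm c_j(\delta_{nN})$, which is
zero by Lemma \ref{chern}. As $5!$ divides $n$, the claim follows.

By \eqref{kill}, the obstruction class $\mu^*o$ of $g\circ\mu$ vanishes.
So $g\circ\mu$ extends over $X_N^k$ after a change on the open
$(k-1)$-cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $N=n^{14}$, and let $g$ be an extension as in Lemma \ref{extend},
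which we may take to be smooth. Using the action of $\SU(6)$ on $F$ and
on $TF$, define for $0\le t\le1$
$$\Phi_t(x)=g(x,t)\cdot x,\qquad
b_t(v)=g(x,t)\cdot v\quad\text{for } v\in T_xF.$$
Then $b_t\colon TF\to TF$ covers $\Phi_t$ and is an isomorphism on each
fiber. Both $\Phi_1$ and $b_1$ are the identity, since $g_N(x,1)=I$.

The matrices $\alpha(z)$ and $\alpha'(z)$ differ from $\rho(z)$ and
$\rho'(z)$ by the same scalar. So \eqref{intertwiner} gives
$$\Phi_t\circ\rho(z)=\rho'(z)\circ\Phi_t,\qquad
b_t\circ\rho(z)=\rho'(z)\circ b_t$$
in two cases: for $t=0$ and all $z\in S^1$, and for all $t$ and
$z\in\Z_N$.

By the first case, $\Phi_0$ is a map of principal circle bundles over a
map $f\colon B\to B'$. As $\Phi_0$ is homotopic to the identity, the five
lemma shows that $f$ is a homotopy equivalence. Moreover
$TF/S^1=TB\oplus\R$, and $b_0$ induces a bundle map
$b\colon TB\oplus\R\to TB'\oplus\R$ over $f$.

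By the Pontrjagin--Thom construction, $\pi_s^0(B')$ is the bordism group
of maps from closed $13$-manifolds to $B'$ which are covered by a stable
isomorphism of tangent bundles. The class $1$ is represented by the
identity, and pullback along a submersion is given by the fiber product.
Consider the class $[f,b]$ and the circle bundle $Y=F/\Z_N\to B'$. Here
$Y$ is unambiguous, because $\rho=\rho'$ on $\Z_N$. The pullback of
$[f,b]$ is represented by the maps which $\Phi_0$ and $b_0$ induce on $Y$
and $TY$. (To be precise, the two stable isomorphisms differ by
interchanging the vertical line with the added trivial line in both
source and target. This is undone by a rotation in their plane.) By the
second case, $(\Phi_t,b_t)$ descends to a homotopy from this pair to the
identity. Thus $[f,b]-1$ vanishes on $Y$, and Lemma \ref{injective},
applied to $B'$, gives $[f,b]=1$.

We therefore have a normal map of degree one $W^{14}\to B'\times[0,1]$
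which restricts to $f$ and to the identity on the two boundary
components. Its surgery obstruction relative to the boundary is a
Kervaire invariant in $\Z_2$, see \cite{Br}. Since $S^7\times S^7$ has a
framing of Kervaire invariant one, we can make the obstruction zero by a
connected sum. Surgery then turns $W$ into an $h$-cobordism, and $B$ and
$B'$ are diffeomorphic by the $h$-cobordism theorem.
\end{proof}

\section{Number theory}\label{numbers}

We now solve the conditions of Theorem \ref{criterion} in positive
curvature. The congruences modulo $s$ will follow from polynomial
identities. The delicate point is that \eqref{free} has to hold at all
primes at once.

\begin{theorem}\label{arithmetic}
For every positive integer $M$ there are infinitely many pairs of
admissible vectors $q\equiv q'\pmod M$, with $q_1\neq q_1'$ and with
$q_i,q_i'>0$ for $1\le i\le5$, such that
\begin{equation}\label{identities}
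\begin{aligned}
\sigma_j(q)-\sigma_j(q')&=0\qquad\text{for } j=2,3,\\
\sigma_4(q)-\sigma_4(q')&=(q_1-q_1')\,\sigma_3(q),\\
\sigma_5(q)-\sigma_5(q')&=(q_0+q_5)(q_1-q_1')\,\sigma_3(q).
\end{aligned}
\end{equation}
\end{theorem}

For the proof we use the coordinates
\begin{equation}\label{coordinates}
\begin{aligned}
q_1&=t+x+y+z,&\qquad q_2&=t+x-y-z,&\qquad q_5&=-2t+m,\\
q_3&=t-x+y-z,& q_4&=t-x-y+z,& q_0&=-2t-m.
\end{aligned}
\end{equation}
The vector $q'$ is formed with the same $t$ and $m$, and a second triple
$x',y',z'$. Put
$$v=x+y+z,\quad S=x^2+y^2+z^2,\quad P=xyz,\quad
E=x^2y^2+y^2z^2+z^2x^2,$$
and define $v',S',P',E'$ accordingly. Expanding, and using
$3\sigma_3(q)=\sum q_i^3$, one finds
\begin{gather}
h(\lambda):=\prod_{i=1}^4(\lambda+t-q_i)
=\lambda^4-2S\lambda^2-8P\lambda+S^2-4E,\label{quartic}\\
\sigma_3(q)=8P-4t\,(t^2+m^2-S).\label{cubic}
\end{gather}
The system $S=S'$, $P=P'$ is classical; see \cite{CW} for its history. By
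\eqref{quartic} it is a form of the Tarry--Escott problem of degree
three. We add two equations which force the required divisibility by
$\sigma_3$.

\begin{lemma}\label{algebra}
Suppose that $S=S'$ and $P=P'$, and that for some number $\tau$
\begin{equation}\label{tau}
2t=\tau\,(v+v'),\qquad 2\tau\,(t^2+m^2-S)=v^2+v'^2-2S.
\end{equation}
Then \eqref{identities} holds. Moreover,
\begin{equation}\label{factor}
\sigma_3(q)=-\prod_{i=2}^4(q_1'-q_i),\qquad
(q_1-q_1')\,\sigma_3(q)=4(E'-E).
\end{equation}
\end{lemma}

\begin{proof}
Since $h(v)=0$, division of \eqref{quartic} by $\lambda-v$ gives
$$\prod_{i=2}^4(\lambda+t-q_i)=(\lambda+v)(\lambda^2+v^2-2S)-8P.$$
For $\lambda=v'$ the right hand side equals $-\sigma_3(q)$, by
\eqref{cubic} and \eqref{tau}. This is the first formula in
\eqref{factor}. Let $\tilde h$ be the polynomial \eqref{quartic} of $q'$.
Then $h-\tilde h$ is the constant $4(E'-E)$, and its value at $v'$ is
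$h(v')=(v-v')\sigma_3(q)$. This is the second formula. Consequently
\begin{equation}\label{sextic}
\prod_{i=0}^5(\lambda-q_i)-\prod_{i=0}^5(\lambda-q_i')
=(q_1-q_1')\,\sigma_3(q)\,(\lambda-q_0)(\lambda-q_5),
\end{equation}
and \eqref{identities} follows by comparing coefficients.
\end{proof}

We now single out a curve of solutions. Fix
$$a=1047,\qquad b=1015,\qquad c=979,\qquad \tau=\frac{1241}{3041},$$
and put
$$(x,y,z)=(a\xi,b\eta,c\zeta),\qquad(x',y',z')=(a\eta,b\zeta,c\xi),
\qquad t=\frac{\tau}{2}(v+v').$$
Then $P=P'$. If also $S=S'$, then $v^2+v'^2-2S=2R$ with
$$R=a(b+c)\,\xi\eta+b(a+c)\,\eta\zeta+c(a+b)\,\xi\zeta.$$
The hypotheses of Lemma \ref{algebra} thus hold on the curve
$C\subset\PP^3$, with coordinates $(\xi:\eta:\zeta:m)$, which is given by
the two quadratic equations
\begin{equation}\label{curve}
(a^2-c^2)\,\xi^2=(a^2-b^2)\,\eta^2+(b^2-c^2)\,\zeta^2,\qquad
m^2=S-t^2+R/\tau.
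\end{equation}
It is a double cover of the smooth conic defined by the first equation.

For $\xi=\eta=\zeta=1$ we have $v=v'=3041$, $t=1241$, $S=3084875$ and
$R=1241\cdot4966$. Since
$$3084875-1241^2+3041\cdot4966=16646400=4080^2,$$
the curve contains the rational points $O=(1:1:1:4080)$ and
$O^-=(1:1:1:-4080)$. At $O$ we have $q=q'=2q^\circ$, where
$$q^\circ=(-3281,\ 2141,\ 147,\ 115,\ 79,\ 799).$$

\begin{lemma}\label{seed}
The vector $q^\circ$ is admissible.
\end{lemma}

\begin{proof}
We use Lemma \ref{local}. Modulo $4$ the vector is
$(-1,1,-1,-1,-1,-1)$. By \eqref{factor},
$$\sigma_3(q^\circ)=-1994\cdot2026\cdot2062=-8\cdot997\cdot1013\cdot1031,$$
and the last three factors are prime. Every arrangement of the six
entries in pairs contains a pair taken from $147,115,79,799$. The sum of
such a pair lies between $194$ and $946$, so it is divisible by none of
the three primes.
\end{proof}

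The next lemma will give freeness at all but finitely many primes.

\begin{lemma}\label{avoid}
At no complex point of $C$ does $q$ or $q'$ lie in $Z$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $\sigma_3(q)=\sigma_3(q')=0$. By \eqref{sextic},
$q'$ is a permutation of $q$, so $q\in Z$. By \eqref{factor} we have
$E=E'$, and $q_1'=q_i$ for some $i\in\{2,3,4\}$. The latter says that
$v+v'$ is $2x$, $2y$ or $2z$, that is,
$$t\in\{\tau x,\ \tau y,\ \tau z\}.$$

On the conic, $S=S'$ and $P=P'$ imply
$(x^2-x'^2)(x^2-y'^2)(x^2-z'^2)=(E'-E)\,x^2$. Since the conic is
irreducible we may cancel $x^2=a^2\xi^2$, and obtain
$$E'-E=(a^2-c^2)(\xi^2-\eta^2)(a^2\xi^2-b^2\zeta^2).$$
Together with the equation of the conic, $E=E'$ shows that
$(\xi^2:\eta^2:\zeta^2)$ is $(1:1:1)$ or $(b^2:c^2:a^2)$. Hence
$(|x|:|y|:|z|)$ is $(a:b:c)$ or $(ab:bc:ca)$. As $\tau<c/a$, we conclude
that $|t|<\min(|x|,|y|,|z|)$.

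The sums $q_i+q_j$ with $1\le i<j\le4$ are $2(t\pm x)$, $2(t\pm y)$ and
$2(t\pm z)$, so none of them is zero. But every arrangement of the six
entries in pairs contains one of these pairs. This contradicts $q\in Z$.
\end{proof}

The remaining primes, and the curvature condition, are handled by
approximation.

\begin{lemma}\label{approximate}
For every finite set $\Sigma$ of primes there is a sequence of distinct
points of $C(\Q)$ which converges to $O$ in $C(\R)$, and in $C(\Q_p)$ for
all $p\in\Sigma$.
\end{lemma}

\begin{proof}
After division by $8$, the conic is
$(\beta+\gamma)\xi^2=\beta\eta^2+\gamma\zeta^2$ with $\beta=8248$ and
$\gamma=8973$. It is parametrized by
$$\xi=1+\beta\gamma r^2,\qquad\eta=1+2\gamma r-\beta\gamma r^2,\qquad
\zeta=1-2\beta r-\beta\gamma r^2.$$
Put $D=2\cdot1241\cdot3041$ and $w=Dm$. Then $C$ is the double cover
$$w^2=\varphi(r):=D^2S-1241^4\,(v+v')^2+4\cdot1241\cdot3041^3\,R$$
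of $\PP^1$, where $\varphi(r)=\sum_{i=0}^4\varphi_ir^i$ has integer
coefficients. The points $O$ and $O^-$ are $(r,w)=(0,\pm w_0)$ with
$w_0=4080D$. They are smooth points, since $w_0\ne0$.

We need not decide whether $C$ is smooth. If $\varphi$, regarded as a
binary quartic, has a multiple root, then the component of $C$ through
$O$ is defined over $\Q$ and has geometric genus zero. As it has a smooth
rational point, its normalization is $\PP^1$ over $\Q$, and the lemma
follows from weak approximation.

Otherwise $C$ is an elliptic curve with origin $O$. The standard
transformation (see \cite[Theorem 2.17]{Wa}, and complete the square)
identifies it with
$$Y^2=X^3+\varphi_2X^2+(\varphi_1\varphi_3-4\varphi_0\varphi_4)X
+\varphi_0\varphi_3^2+\varphi_1^2\varphi_4
-4\varphi_0\varphi_2\varphi_4,$$
where $X=\bigl(2w_0(w+w_0)+\varphi_1r\bigr)/r^2$. Expanding $w$ in powers
of $r$ near $O^-$ gives
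$$X(O^-)=\frac{\varphi_1^2}{4\varphi_0}-\varphi_2.$$

We claim that this is not an integer. Since $17$ divides both
$1241=17\cdot73$ and $4080$, the number $\varphi_0=w_0^2$ is divisible by
$17^4$. The first two terms of $\varphi$ are divisible by $17^2$. Modulo
$17$ we have $(a,b,c)\equiv(10,12,10)$, $\beta\equiv3$ and
$\gamma\equiv-3$. Hence $R\equiv2\eta\zeta-\xi\eta-\xi\zeta$, and the
coefficient of $r$ in $R$ is congruent to $2\gamma-2\beta\equiv5$. As
$3041$ is prime to $17$, it follows that $\varphi_1$ is divisible by $17$
exactly once. This proves the claim.

By the Nagell--Lutz theorem \cite[Chapter II]{ST}, a rational point of
finite order, other than the origin, on a smooth cubic
$Y^2=X^3+a_2X^2+a_4X+a_6$ with integer coefficients has integer
coordinates. So $O^-$ has infinite order. The group
$C(\R)\times\prod_{p\in\Sigma}C(\Q_p)$ is compact, and therefore a
sequence of distinct multiples of $O^-$ converges to its identity
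element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arithmetic}]
The linear map $(\xi,\eta,\zeta,m)\mapsto(q,q')$ is injective and defined
over $\Q$, and we use it to regard $C$ as a curve in $\PP^{11}$. We
represent each rational point of $C$ by a primitive vector
$(q,q')\in\Z^{12}$. By Lemma \ref{algebra} this vector satisfies
\eqref{identities}.

The condition that $q$ or $q'$ lies in $Z$ defines $30$ linear subspaces
of $\PP^{11}$, each cut out by three sums of two coordinates. By Lemma
\ref{avoid} none of them meets $C$. The Nullstellensatz therefore gives
positive integers $d$ and $e$ with the following property. For each of
the $30$ subspaces, the ideal of $\Z[q,q']$ generated by its three
equations and by the integral forms vanishing on $C$ contains all
$d\,q_i^e$ and $d\,q_i'^e$. Hence, at every rational point of $C$,
neither $q$ nor $q'$ lies in $Z$ modulo a prime which does not divide
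$d$.

Apply Lemma \ref{approximate} to the set $\Sigma$ of primes dividing
$4dM$, and let $(q,q')$ represent a sufficiently late term of the
sequence. The vector $(q^\circ,q^\circ)$ is primitive and represents $O$.
By $p$-adic convergence and the Chinese remainder theorem,
$$(q,q')\equiv\varepsilon\,(q^\circ,q^\circ)\pmod{4dM}$$
for a unit $\varepsilon$ modulo $4dM$. In particular $q\equiv q'$ modulo
$M$. Since $q^\circ$ is admissible, $q$ and $q'$ satisfy condition (a) of
Lemma \ref{local}, and condition (b) at the odd primes dividing $d$. So
both are admissible.

By convergence in $C(\R)$ we can choose the sign of $(q,q')$ so that
$q_i$ and $q_i'$ are positive for $1\le i\le 5$. Finally,
$$q_1-q_1'=(a-c)\,\xi+(b-a)\,\eta+(c-b)\,\zeta$$
vanishes at no more than four points of $C$, and we discard these.
\end{proof}

\section{Examples}\label{examples}

We first combine the previous sections to obtain the positively curved
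examples.

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{arithmetic} with the integer $M$ of Section
\ref{topology}. For each of the resulting pairs, $B_q$ and $B_{q'}$ are
positively curved by \eqref{positive}. Since $M$ divides $q_1-q_1'$, the
identities \eqref{identities} imply the hypotheses of Theorem
\ref{criterion}. Thus $B_q$ and $B_{q'}$ are diffeomorphic.

Equivalent parameters have the same $\sigma_4$, whereas here
$$\sigma_4(q)-\sigma_4(q')=(q_1-q_1')\,\sigma_3(q)\ne0.$$
So $q$ and $q'$ are inequivalent, and by Proposition \ref{isometric} the
two spaces are not isometric.

For positive $q_1,\dots,q_5$ we have
$$24\,s=(q_1+\dots+q_5)^3-(q_1^3+\dots+q_5^3)\ge3\max_{1\le i\le5}q_i^2.$$
Hence only finitely many of the pairs have a given $s$, and infinitely
many groups $H^6$ occur.
\end{proof}

Without the curvature condition one can keep $s$ equal to $1$, and a Pell
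equation takes the place of the curve $C$.

\begin{proof}[Proof of Theorem \ref{B}]
Let $M$ be as in Section \ref{topology}, and choose positive integers $m$
and $w$ with
$$m^2-2\,(5^kM)^2\,w^2=1.$$
For $j=1,\dots,k$ define integers $x_j,y_j$ by
$x_j+iy_j=2Mw\,5^{k-j}(3+4i)^j$, and put
$$q^{(j)}=(-2-m,\ 1+x_j,\ 1-x_j,\ 1+y_j,\ 1-y_j,\ -2+m).$$
Then $x_j^2+y_j^2=2(m^2-1)$ for all $j$. So $\sigma_2(q^{(j)})$ does not
depend on $j$, and
$$\sigma_3(q^{(j)})=2(x_j^2+y_j^2)-4m^2-4=-8.$$
Since $m$ is odd and $4$ divides $x_j$ and $y_j$, Lemma \ref{local} shows
that $q^{(j)}$ is admissible, with $s=1$. The vectors $q^{(j)}$ are
congruent modulo $M$, and hence so are their symmetric functions. By
Theorem \ref{criterion} the $k$ spaces are diffeomorphic.

The number $\sigma_4(q^{(j)})-x_j^2y_j^2$ does not depend on $j$. If two
of the vectors were equivalent, the corresponding pairs $(x_j,y_j)$ would
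therefore agree up to order and signs. But $(3+4i)^j=(2+i)^{2j}$ is not
divisible by $5$, so the power of $5$ in $\gcd(x_j,y_j)$ determines $j$.
\end{proof}

We have made no attempt to keep $M$ small, and the parameters in our
examples are very large. We do not know the smallest $s$ for which two
positively curved Bazaikin spaces are diffeomorphic, nor whether two of
them can be homeomorphic without being diffeomorphic.

\end{document}
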